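# High-dimensional Error-in-variables Regression with Arbitrary Designs: Minimax Rates and Convex Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The error bounds of Datta and Zou for the CoCoLasso require a positive restricted eigenvalue $\Omega$ and a sample size of order $s^2\log p/\Omega^2$. We remove the first requirement and reduce the second to $s\log(ep/s)$. We determine the minimax $\ell_1$, $\ell_2$ and prediction errors up to universal constants, for every $\Omega\ge0$ and every level of measurement error. Over arbitrary designs, with fixed noise levels and signal size, the minimax prediction error is of order $\{s\log(ep/s)/n\}^{1/2}$. This is the square root of the rate for clean data. For designs with normalized columns, a second-order cone program attains these rates unless the measurement error and $\Omega$ are both small. In that range we prove a bound on low-degree polynomials which suggests that its $\ell_2$ error cannot be improved efficiently.

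*MSC:* Primary 62J07; secondary 62C20.
*Keywords:* Error in variables, restricted eigenvalue, minimax rate, convex optimization, missing data.

## 1. Introduction

Sparse linear models are a standard tool when the number of predictors $p$ exceeds the sample size $n$. Let $y=X\beta^*+w$, where $\beta^*$ has at most $s$ nonzero entries. The Lasso [20] and the Dantzig selector [5] are accurate when the restricted eigenvalue $\Omega$ of the design is not small. For clean data, prediction is possible without this condition: best subset selection has prediction error of order $s\log(ep/s)/n$ for every design [16]. The presence of $\Omega$ in the prediction bounds for the Lasso is tied to computation [23].

In many studies only a corrupted version $Z$ of $X$ is recorded. Loh and Wainwright [12] replace $X'X/n$ and $X'y/n$ in the Lasso objective by unbiased surrogates $\widehat\Sigma$ and $\tilde\rho$, which leads to a non-convex problem. The CoCoLasso of Datta and Zou [7] restores convexity by projecting $\widehat\Sigma$ onto the positive semi-definite cone in the elementwise maximum norm. For a fixed design, Theorem 1 of [7] with its smallest admissible penalty gives the $\ell_2$ error bound
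$$
\frac{Cs^{3/2}}{\Omega}\sqrt{\frac{\zeta\log p}{n}}\qquad\text{when}\qquad n\ge\frac{C\zeta s^2\log p}{\Omega^2},\tag{1.1}
$$
where $\zeta$ depends on the noise levels and on $\|\beta^*\|_\infty$.

For well-conditioned designs the better rate $(1+\|\beta^*\|_2)\sqrt{s\log p/n}$ is known. It is attained by non-convex estimators [12, 19] and, when $s^2\log p\lesssim n$, by conic programs [2, 3]. The lower bounds in [3, 13] also concern well-conditioned designs and do not identify the joint effect of $\Omega$ and the measurement error. Much less is known without a restricted eigenvalue condition, as Hirshberg [9] points out in a study of approximately low-rank designs. The closest result we know is the prediction bound $(\|\beta^*\|_1^2+\|\beta^*\|_1)\sqrt{\log p/n}$ of Belloni, Rosenbaum and Tsybakov [3, Theorem 2]. For a unit vector $\beta^*$ it can be as large as $s\sqrt{\log p/n}$.

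In this article we find the optimal form of (1.1) for all $\Omega\ge0$. Let $\sigma$ and $\tau$ be the noise levels of the response and the covariates, let $\|\beta^*\|_2\le R$, and put $\nu=\sigma+\tau R$ and $\epsilon^2=s\log(ep/s)/n$. For $n\gtrsim s\log(ep/s)$, we show that the minimax $\ell_2$ error and the minimax prediction error are of order
$$
\psi_2=\min\Big\{R,\ \frac{(\sqrt\Omega+\tau)\,\nu\epsilon}{\Omega}\Big\},\qquad
\psi_X=\nu^2\epsilon^2+\min\Big\{\frac{\tau^2\nu^2\epsilon^2}{\Omega},\ \tau\nu R\epsilon\Big\}.\tag{1.2}
$$
The minimax $\ell_1$ error is of order $\sqrt s\,\psi_2$. Throughout, a fraction with denominator $\Omega=0$ is read as $+\infty$.

Suppose that $\sigma,\tau,R$ are of order one. Over all designs, (1.2) gives the prediction rate $\epsilon$, which improves the bound of [3] by a factor $\sqrt s$. It also shows that no estimator recovers the clean rate $\epsilon^2$. Moreover, for normalized designs a convex program attains (1.2) at every $\Omega$. With corrupted covariates, therefore, the loss caused by ill-conditioning is statistical and not computational.

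Our convex estimator is of Dantzig type, like those in [3, 18, 22]. The main step in its analysis is to show that, inside a Euclidean ball, the negative curvature of $\widehat\Sigma$ is no larger than the noise already present in the problem. This step uses Maurey's sparsification argument in the spirit of Oliveira [14]. Our lower bounds vary the design together with the coefficients, a device used for missing covariates in [17, 22].

Section 2 defines the estimator and Section 3 states the main results. Section 4 treats additive and multiplicative errors, and Section 5 the choice of the tuning parameter. Section 6 is a summary. The proofs are in Section 7.

## 2. The bounded Dantzig selector

The design $X$ is fixed, $\Sigma=X'X/n$, and $\|v\|_X^2=v'\Sigma v$. The prediction error of $\beta$ is $\|\beta-\beta^*\|_X^2$. We write $\|v\|_0$ for the number of nonzero entries of $v$, and $\|v\|_{(k)}$ for the Euclidean norm of its $k$ largest entries in absolute value. The letters $C$ and $c$ denote positive universal constants whose values may change.

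We observe $y=X\beta^*+w$ and $Z=X+A$. The rows $a_i$ of $A$ and the entries $w_i$ are mutually independent, not necessarily identically distributed, and sub-Gaussian:
$$
Ee^{u'a_i}\le e^{\tau^2\|u\|_2^2/2},\qquad Ee^{xw_i}\le e^{\sigma^2x^2/2}\qquad(u\in\mathbb R^p,\ x\in\mathbb R).
$$
Let $\Sigma_A=E(A'A)/n$. Given a symmetric estimate $\widehat\Sigma_A$ of it, put $\widehat\Sigma=Z'Z/n-\widehat\Sigma_A$ and $\tilde\rho=Z'y/n$.

Let $S$ be the support of $\beta^*$. We denote by $\Theta(s,R,\Omega)$ the set of pairs $(X,\beta^*)$ with $|S|\le s$ and $\|\beta^*\|_2\le R$ that satisfy the restricted eigenvalue condition of [7]:
$$
\|x\|_X^2\ge\Omega\|x\|_2^2\quad\text{whenever}\quad\|x_{S^c}\|_1\le3\|x_S\|_1.\tag{2.1}
$$
Every design satisfies (2.1) with $\Omega=0$. We call $X$ *normalized* if $\Sigma_{jj}\le1$ for all $j$, and we assume this only where stated.

Fix $\alpha\in(0,1/2)$ and $k\in\{1,\dots,p\}$, and let
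$$
\mu=\Big\{\frac1n\log\frac{ep}{k\alpha}\Big\}^{1/2}.
$$
We assume $\mu\le1$. Let $C_0$ be a sufficiently large universal constant. The *bounded Dantzig selector* $\hat\beta$ is any minimizer of $\|\beta\|_1$ subject to
$$
\|\tilde\rho-\widehat\Sigma\beta\|_{(k)}\le C_0(1+\tau)\nu\mu\sqrt k,\qquad\|\beta\|_2\le R,\qquad\|y-Z\beta\|_2\le C_0\nu\sqrt n.\tag{2.2}
$$
Here and below, an estimator is set to zero if its feasible set is empty.

Problem (2.2) is a second-order cone program of polynomial size, whether or not $\widehat\Sigma$ is positive semi-definite. The choice $k=1$ needs no knowledge of $s$. The choice $k=s$ replaces $\log p$ by $\log(ep/s)$ in the bounds. Neither uses $\Omega$.

## 3. Theoretical Analysis

### 3.1. Bounds for the statistical error

We need the following condition on $\widehat\Sigma_A$. It holds for both error models of [7], as shown in Section 4.

**Definition 1** (Row closeness). With probability at least $1-\alpha$, every row of $\widehat\Sigma_A-\Sigma_A$ has Euclidean norm at most $\tau^2\mu$.

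In Theorems 1 and 2 we take $\epsilon=\mu\sqrt s$. For $k=s$ and fixed $\alpha$ this is of order $\{s\log(ep/s)/n\}^{1/2}$.

**Theorem 1.** *Assume row closeness, let $X$ be normalized, and let $\|\beta^*\|_2\le R$. The following hold with probability at least $1-2\alpha$.*

*(a) If $k=1$, then*
$$
\|\hat\beta-\beta^*\|_X^2\le C\big\{(1+\tau)\nu\mu\|\beta^*\|_1+\tau^2\mu^2\|\beta^*\|_1^2\big\}.
$$

*(b) If $(X,\beta^*)\in\Theta(s,R,\Omega)$ for some $\Omega\ge0$, $k\le s$ and $\epsilon\le1$, then*
$$
\|\hat\beta-\beta^*\|_X^2\le C\min\Big\{\nu^2,\ (1+\tau)\nu R\epsilon,\ \frac{(1+\tau)^2\nu^2\epsilon^2}{\Omega}\Big\},
$$
$$
\frac{\|\hat\beta-\beta^*\|_1}{2\sqrt s}\le\|\hat\beta-\beta^*\|_2\le C\min\Big\{R,\ \frac{\nu}{\sqrt\Omega},\ \frac{(1+\tau)\nu\epsilon}{\Omega}\Big\}.
$$

The sample size condition involves neither $\Omega$ nor $\tau$, and no upper bound on sparse eigenvalues is needed. For well-conditioned designs, part (b) agrees with the rates in [3, 12, 19].

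### 3.2. Minimax rates

To attain (1.2) for all $\tau$, we test the moment equations along every sparse direction. Let $\check\beta$ minimize $\|\beta\|_1$ subject to $\|\beta\|_0\le s$, $\|\beta\|_2\le R$ and
$$
|v'(\tilde\rho-\widehat\Sigma\beta)|\le C_0\nu\epsilon\big(n^{-1/2}\|Zv\|_2+\tau\|v\|_2\big)\quad\text{for all }v\text{ with }\|v\|_0\le2s.\tag{3.1}
$$
This estimator requires a search over supports.

**Theorem 2.** *Assume row closeness, $(X,\beta^*)\in\Theta(s,R,\Omega)$, $k\le s$ and $\epsilon\le1$. With probability at least $1-2\alpha$,*
$$
\|\check\beta-\beta^*\|_2\le C\psi_2,\qquad\|\check\beta-\beta^*\|_1\le C\sqrt s\,\psi_2,\qquad\|\check\beta-\beta^*\|_X^2\le C\psi_X.
$$

For the rest of Section 3, the entries of $A$ are independent $N(0,\tau^2)$ variables and those of $w$ are independent $N(0,\sigma^2)$ variables. The parameters $s,R,\Omega,\sigma,\tau$ are known, $R>0$, $\nu>0$, and $\epsilon^2=s\log(ep/s)/n$.

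**Theorem 3.** *Let $2\le s\le p$, $p\ge C$, $n\ge Cs\log(ep/s)$ and $\Omega\ge0$. For every estimator $\tilde\beta$ and each of the inequalities*
$$
\|\tilde\beta-\beta^*\|_2\ge c\psi_2,\qquad\|\tilde\beta-\beta^*\|_1\ge c\sqrt s\,\psi_2,\qquad\|\tilde\beta-\beta^*\|_X^2\ge c\psi_X,
$$
*there is a pair in $\Theta(s,R,\Omega)$ for which that inequality holds with probability at least $1/2$.*

*If $\Omega\le1/128$, the same is true with $1/4\le\Sigma_{jj}\le1$ for all $j$, provided that $\psi_X$ is replaced by $\min(\psi_X,R^2)$.*

The estimator in Theorem 3 may be dense and unbounded. Theorems 2 and 3 together establish (1.2), and they separate two regimes. If $\tau^2\lesssim\Omega$, measurement error only raises the noise level from $\sigma$ to $\nu$. If $\tau^2\gtrsim\Omega$, the $\ell_2$ error grows like $1/\Omega$ instead of $1/\sqrt\Omega$ for every estimator.

The convex estimator is optimal in a wide range.

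**Corollary 1.** *Consider normalized designs and a fixed $\alpha$.*

*(a) If $\tau+\Omega\ge c_0>0$ and $k=s$, the bounds of Theorem 1(b) are at most $\psi_X$ and $\psi_2$, up to factors depending only on $c_0$ and $\alpha$.*

*(b) Let $p\ge\max(C,n^2)$, $\mu_0=\{\log(ep)/n\}^{1/2}$ and $\lambda=(1+\tau)\nu\mu_0$. Suppose that $R\le B$, $\lambda B\le R^2$ and $\mu_0B\le c\nu$. For every $\tau\ge0$, the minimax prediction error over all normalized designs and $\{\|\beta^*\|_1\le B,\ \|\beta^*\|_2\le R\}$ is of order $\lambda B$. It is attained by $\hat\beta$ with $k=1$.*

### 3.3. The range of small measurement error

When $\tau$ and $\Omega$ are both small, Theorem 1 falls short of (1.2). For clean data, a related gap for the Lasso is studied in [15]. We give evidence, in the low-degree framework [11], that no efficient method closes the gap in $\ell_2$ error. The construction adapts the negatively spiked designs of [4, 10].

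**Theorem 4.** *Let $s\ge2$, $p\ge Cs^3$, $n\ge Cs\log(ep/s)$ and $0<\Omega\le c$. Put*
$$
t=c\min\Big\{R,\ \frac{\nu}{\sqrt\Omega},\ \frac{\nu\epsilon}{\Omega}\Big\},\qquad d_*=c\max(\Omega,\epsilon^2)\,s\log p.
$$
*There are disjoint sets of coordinates $I_1,I_2$, priors $\Pi_1,\Pi_2$ on $(X,\beta^*)$ with induced data laws $P_1,P_2$, and a law $Q$, such that for $i=1,2$:*

*(a) $\Pi_i$ gives mass at least $1-1/p$ to normalized pairs in $\Theta(s,R,\Omega)$. Under $\Pi_i$, $\|\beta^*_{I_i}\|_2=t$ and $\beta^*_{I_{3-i}}=0$.*

*(b) Every polynomial $f(Z,y)$ of degree at most $d_*$ satisfies*
$$
|E_{P_i}f-E_Qf|\le Cp^{-1/12}(\operatorname{Var}_Qf)^{1/2}.
$$

An estimator with $\ell_2$ error below $t/2$ distinguishes $P_1$ from $P_2$, and hence distinguishes one of them from $Q$. For $\tau\le1$, $t$ has the order of the $\ell_2$ bound in Theorem 1(b). Part (b) is customarily taken as evidence against polynomial-time tests when $d_*$ is much larger than $\log(np)$. It is a statement about polynomials and does not prove computational hardness.

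## 4. The Estimators under Additive and Multiplicative Errors

### 4.1. Additive error

In the additive model of [7], $\Sigma_A$ is known. With $\widehat\Sigma_A=\Sigma_A$, row closeness is trivial, so Theorems 1 and 2 apply for every $k$. The errors within a row may be correlated.

### 4.2. Multiplicative error and missing data

Suppose that we observe $X\odot M$, where $\odot$ and $\oslash$ denote elementwise multiplication and division. The rows of $M$ are independent of each other and of $w$, with mean $\mu_M$ and covariance $\Sigma_M$. After centering they are sub-Gaussian with parameter $\tau_M^2$. Bernoulli entries give randomly missing covariates. As in [7], assume that
$$
|x_{ij}|\le X_{\max},\qquad\min_j\mu_{M,j}\ge\mu_{\min}>0,\qquad\min_{j,l}(\Sigma_M+\mu_M\mu_M')_{jl}\ge M_{\min}>0.
$$
Define $z_{ij}=x_{ij}m_{ij}/\mu_{M,j}$, $H=\Sigma_M\oslash(\Sigma_M+\mu_M\mu_M')$ and $\widehat\Sigma_A=(Z'Z/n)\odot H$. Then $\widehat\Sigma$ and $\tilde\rho$ are exactly the surrogates of [7, 12].

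**Lemma 1.** *Let $X$ be normalized, $k=1$ and $\tau_0=X_{\max}\tau_M/\mu_{\min}$. The model of Section 2 and row closeness hold with*
$$
\tau^2=\max\{\tau_0^2,\ C(\tau_0+\tau_0^2)\tau_M^2/M_{\min}\}.
$$

Thus Theorems 1 and 2, and Theorem 5 below, cover this model as well.

## 5. Choosing the radius

Without a restricted eigenvalue condition, $\|\beta^*\|_2$ need not be identifiable. It is nevertheless possible to attain the bound of Theorem 1(a) without knowing it. Let $k=1$, write $\hat\beta_R$ for the solution of (2.2) with radius $R$, and define
$$
L(\beta)=\beta'\widehat\Sigma\beta-2\tilde\rho'\beta,\qquad
\operatorname{pen}(\beta)=(1+\tau)(\sigma+\tau\|\beta\|_2)\mu\|\beta\|_1+\tau^2\mu^2\|\beta\|_1^2.
$$
Let $\hat R$ minimize $L(\hat\beta_R)+C_0\operatorname{pen}(\hat\beta_R)$ over a fixed finite grid, for instance a dyadic one.

**Theorem 5.** *Assume row closeness, let $X$ be normalized, and suppose that the grid meets the interval $[\|\beta^*\|_2,\,2\|\beta^*\|_2]$. With probability at least $1-2\alpha$,*
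$$
\|\hat\beta_{\hat R}-\beta^*\|_X^2\le C\operatorname{pen}(\beta^*).
$$

The bound does not depend on the size of the grid, and no data splitting is needed.

## 6. Summary

We have determined the minimax estimation and prediction errors of sparse error-in-variables regression for every restricted eigenvalue, including zero. For normalized designs, a convex program attains them whenever the measurement error or the restricted eigenvalue is bounded away from zero.

Some points remain open. For normalized designs, our prediction lower bound matches the upper bound only when $\psi_X\lesssim R^2$, and the designs used have comparable rather than identical column norms. Theorem 5 adapts to the design-free bound, but we have not shown that it also adapts to $\Omega$. The computational barrier is supported only by Theorem 4. We have not revisited the sign consistency result of [7].

## 7. Proofs

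The standard facts (F1)–(F5) are stated in the Appendix. We write
$$
\eta=w-A\beta^*,\qquad\xi=Z'\eta/n+\Sigma_A\beta^*,\qquad D=\widehat\Sigma_A-\Sigma_A,\qquad N(v)=\|v\|_1+\sqrt k\|v\|_2.
$$
The entries of $\eta$ are independent and sub-Gaussian with parameter $\nu^2$. Also $E\xi=0$, $\Sigma_A\preceq\tau^2I$, and
$$
\tilde\rho-\widehat\Sigma\beta^*=\xi+D\beta^*,\qquad
v'\widehat\Sigma v=\|v\|_X^2+\tfrac2n\langle Xv,Av\rangle+v'\big(\tfrac1nA'A-\Sigma_A\big)v-v'Dv.\tag{7.1}
$$
On the event of Definition 1,
$$
\|Du\|_\infty\le\tau^2\mu\|u\|_2\quad\text{for all }u.\tag{7.2}
$$

### 7.1. Proof of Theorem 1

We begin with deviation bounds that depend on the size of the support. Put $\mu_v=\mu(k+\|v\|_0)^{1/2}$.

**Lemma 2.** *With probability at least $1-\alpha$, for all $v\in\mathbb R^p$ and $\theta\in\{0,1\}$,*
$$
\tfrac1n|\langle X(v-\theta\beta^*),Av\rangle|\le C\tau\mu_v\|v-\theta\beta^*\|_X\|v\|_2,\tag{7.3}
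$$
$$
\big|v'\big(\tfrac1nA'A-\Sigma_A\big)v\big|\le C\tau^2(\mu_v+\mu_v^2)\|v\|_2^2,\tag{7.4}
$$
$$
|v'\xi|\le C\nu\big\{\mu_v\|v\|_X+\tau(\mu_v+\mu_v^2)\|v\|_2\big\},\tag{7.5}
$$
*and, if $X$ is normalized,*
$$
\|\xi\|_{(k)}\le C(1+\tau)\nu\mu\sqrt k,\qquad\|Z'w/n\|_{(k)}\le C(1+\tau)\sigma\mu\sqrt k,\qquad\|\eta\|_2\le C\nu\sqrt n.\tag{7.6}
$$

*Proof.* Fix a set $J$ of $\ell\ge1$ coordinates. Let $U_J\subset\mathbb R^n$ be the span of $X\beta^*$ and the columns of $X$ indexed by $J$, so that $\dim U_J\le\ell+1$. For unit vectors $u\in U_J$ and $v\in\mathbb R^J$, apply (F1) with $x=C'(k+\ell)n\mu^2$ to the four sums
$$
u'Av,\qquad u'\eta,\qquad\|Av\|_2^2-E\|Av\|_2^2,\qquad\eta'Av-E\eta'Av.
$$
By (F2), it suffices to consider $9^{2\ell+1}$ pairs $(u,v)$ for each $J$. The number of sets $J$ is at most $(ep/\ell)^\ell\le\exp\{(k+\ell)n\mu^2\}$. Since $e^{-n\mu^2}\le\alpha/e$, the failure probabilities sum over $J$ and $\ell$ to at most $\alpha/2$ when $C'$ is large. The first sum gives (7.3) and the third gives (7.4). The other two give (7.5), because $nv'\xi=(Xv)'\eta+(\eta'Av-E\eta'Av)$.

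Now let $X$ be normalized and $d=2n\mu^2\ge2$. By (F1) and $\mu\le1$, each $\xi_j$ has $L^d$ norm at most $b=C(1+\tau)\nu\mu$. Markov's inequality gives $\sum_j|\xi_j|^d\le6pb^d/\alpha$ with probability at least $1-\alpha/6$. On this event,
$$
k^{-1/2}\|\xi\|_{(k)}\le\Big(\frac1k\sum_j|\xi_j|^d\Big)^{1/d}\le b\Big(\frac{6p}{k\alpha}\Big)^{1/d}\le Cb.
$$
The same argument with $w$ in place of $\eta$ bounds $Z'w/n$. The bound on $\|\eta\|_2$ follows from (F1) with $x=\log(12/\alpha)\le Cn$. ∎

The next lemma replaces the support size by $N(v)$. It uses no eigenvalue condition.

**Lemma 3.** *Let $X$ be normalized. On the event of Lemma 2, for all $v\in\mathbb R^p$ and $\theta\in\{0,1\}$,*
$$
\tfrac1n|\langle X(v-\theta\beta^*),Av\rangle|\le C\tau\mu N(v)\big(\|v-\theta\beta^*\|_X+\|v\|_2\big),\tag{7.7}
$$
$$
\big|v'\big(\tfrac1nA'A-\Sigma_A\big)v\big|\le C\tau^2\big\{\mu N(v)\|v\|_2+\mu^2N(v)^2\big\}.\tag{7.8}
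$$

*Proof.* Let $v\ne0$ and $\ell=N(v)^2/\|v\|_2^2\ge k$. Independently for each $j$ in the support of $v$, set $\bar v_j=v_j/\pi_j$ with probability $\pi_j=\min(1,\ell|v_j|/\|v\|_1)$. All other entries of $\bar v$ are zero. Let $E_*$ denote expectation over this sampling.

We have $E_*\bar v=v$. The variances $d_j$ of the $\bar v_j$ satisfy $\sum_jd_j\le\|v\|_1^2/\ell\le\|v\|_2^2$. Therefore
$$
E_*\|\bar v\|_2^2\le2\|v\|_2^2,\qquad E_*\|\bar v-\theta\beta^*\|_X^2\le\|v-\theta\beta^*\|_X^2+\|v\|_2^2.
$$
Given $\bar v_j\ne0$, the expected value of $\|\bar v\|_0$ is at most $1+\ell$. Hence
$$
E_*\big(\mu_{\bar v}^2\|\bar v\|_2^2\big)\le2\mu^2(k+1+\ell)\|v\|_2^2\le6\mu^2N(v)^2.
$$

A quadratic polynomial $F$ with quadratic part $v'Kv$ satisfies $F(v)=E_*F(\bar v)-\sum_jd_jK_{jj}$. Apply this to the polynomials inside the absolute values in (7.7) and (7.8). By (7.3), (7.4), the Cauchy–Schwarz inequality and the three moment bounds above, $E_*|F(\bar v)|$ is at most the claimed right side.

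At coordinate vectors and with $\theta=0$, (7.3) and (7.4) bound $|K_{jj}|$ by $C\tau\mu\sqrt k$ and $C\tau^2(\mu\sqrt k+\mu^2k)$ respectively. Since $\sum_jd_j\le\|v\|_2^2$ and $\sqrt k\|v\|_2\le N(v)$, the diagonal terms obey the claimed bounds too. ∎

*Proof of Theorem 1.* We work on the events of Lemma 2 and Definition 1. By (7.1), (7.2) and (7.6), $\beta^*$ satisfies (2.2) when $C_0$ is large. Hence $\Delta=\hat\beta-\beta^*$ satisfies
$$
\|\hat\beta\|_1\le\|\beta^*\|_1,\qquad\|\Delta\|_2\le2R,\qquad\|\widehat\Sigma\Delta\|_{(k)}\le2C_0(1+\tau)\nu\mu\sqrt k.
$$
For any $u$ and $v$ we have $u'v\le\|u\|_{(k)}N(v)/\sqrt k$. Indeed, the $k$ largest entries of $u$ contribute at most $\|u\|_{(k)}\|v\|_2$, and every other entry is at most $\|u\|_{(k)}/\sqrt k$ in absolute value. It follows that
$$
\Delta'\widehat\Sigma\Delta\le2C_0(1+\tau)\nu\mu N(\Delta).
$$
On the other hand, (7.1), (7.2), Lemma 3 with $\theta=0$ and the inequality $xy\le(x^2+y^2)/2$ give
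$$
\Delta'\widehat\Sigma\Delta\ge\tfrac12\|\Delta\|_X^2-C(1+\tau)\tau\|\Delta\|_2\,\mu N(\Delta)-C\tau^2\mu^2N(\Delta)^2.
$$
Since $\tau\|\Delta\|_2\le2\nu$, the two inequalities combine to
$$
\|\Delta\|_X^2\le C(1+\tau)\nu\mu N(\Delta)+C\tau^2\mu^2N(\Delta)^2.\tag{7.9}
$$
For $k=1$ we have $N(\Delta)\le4\|\beta^*\|_1$, which proves (a).

For (b), the inequality $\|\hat\beta\|_1\le\|\beta^*\|_1$ gives $\|\Delta_{S^c}\|_1\le\|\Delta_S\|_1$. Thus
$$
\|\Delta\|_1\le2\sqrt s\|\Delta\|_2,\qquad\|\Delta\|_2\le\min\big(2R,\ \|\Delta\|_X/\sqrt\Omega\big).\tag{7.10}
$$
Consequently $\mu N(\Delta)\le3\epsilon\|\Delta\|_2\le6R$, and (7.9) becomes
$$
\|\Delta\|_X^2\le C(1+\tau)\nu\epsilon\|\Delta\|_2.
$$
In addition, (7.8) gives $\|A\Delta\|_2\le C\tau R\sqrt n$, and (2.2) gives $\|Z\Delta\|_2\le2C_0\nu\sqrt n$. So $\|\Delta\|_X\le C\nu$. Combining these two bounds on $\|\Delta\|_X$ with (7.10) proves (b). ∎

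### 7.2. Proof of Theorem 2

We work on the same events, but use only (7.2)–(7.5), which do not require normalization. If $\|v\|_0\le2s$, then $\mu_v\le\sqrt3\,\epsilon$, and (7.4) gives $\|Av\|_2\le C\tau\sqrt n\|v\|_2$. Hence $n^{-1/2}\|Zv\|_2+\tau\|v\|_2$ and $\|v\|_X+\tau\|v\|_2$ agree up to a universal factor. By (7.2), $|v'Du|\le\sqrt2\,\tau^2\epsilon\|v\|_2\|u\|_2$ for all $u$. Together with (7.5), these facts show that $\beta^*$ satisfies (3.1) when $C_0$ is large.

The vector $\Delta=\check\beta-\beta^*$ therefore satisfies (7.10), and it has at most $2s$ nonzero entries. Taking $v=\Delta$ in (3.1), once for $\beta^*$ and once for $\check\beta$, gives
$$
\Delta'\widehat\Sigma\Delta\le C\nu\epsilon(\|\Delta\|_X+\tau\|\Delta\|_2).
$$
By (7.1)–(7.4),
$$
\Delta'\widehat\Sigma\Delta\ge\|\Delta\|_X^2-C\epsilon\,\tau\|\Delta\|_2(\|\Delta\|_X+\tau\|\Delta\|_2).
$$
Since $\tau\|\Delta\|_2\le2\nu$, we obtain $\|\Delta\|_X^2\le C\nu\epsilon(\|\Delta\|_X+\tau\|\Delta\|_2)$.

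Using $\|\Delta\|_2\le2R$ gives $\|\Delta\|_X^2\le C(\nu^2\epsilon^2+\tau\nu R\epsilon)$. Using $\|\Delta\|_2\le\|\Delta\|_X/\sqrt\Omega$ gives $\|\Delta\|_X\le C\nu\epsilon(1+\tau/\sqrt\Omega)$. These two bounds and (7.10) prove the theorem. ∎

### 7.3. Proof of Theorem 3

We first describe a family of designs that is used for Theorem 4 as well.

Replacing $s$ by $\min(s,\lfloor p/C\rfloor)$ shrinks the parameter set and changes the rates only by constants. So we may assume that $h=s-1$ and $q=\lfloor(p-1)/(2h)\rfloor$ satisfy $q\ge2^{22}$. Choose disjoint subsets $I_1,I_2$ of $\{2,\dots,p\}$, each made of $h$ blocks of $q$ coordinates. Let $\mathcal V_i\subset\mathbb R^{p-1}$ consist of the unit vectors with exactly one entry $h^{-1/2}$ in each block of $I_i$.

Put $r=R/2$ and $V=\max(\sigma^2,\tau^2r^2)\ge\nu^2/9$. Let $\kappa=1$ if $\tau r>\sigma$, and $\kappa=0$ otherwise. The construction has parameters $g>0$, $0<\delta\le1$, $0<t\le r$ and an integer $m$ with
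$$
C_1s\log(ep/s)/\delta\le m\le n-2,
$$
where $C_1$ is a large universal constant. For $v\in\mathcal V_1\cup\mathcal V_2$, let $G$ have $m$ independent $N(0,\gamma^2\Gamma)$ rows, where $\Gamma=I-(1-\delta)vv'$ and $\gamma^2=ng/(m\delta)$. Define
$$
X=\begin{pmatrix}\sqrt{ng}&0\\ \sqrt n/2&(\sqrt n/2)\mathbf 1'\\ -\kappa(t/r)Gv&G\\ 0&0\end{pmatrix},\qquad\beta^*=\begin{pmatrix}r\\ tv\end{pmatrix}.\tag{7.11}
$$
The four row blocks have $1$, $1$, $m$ and $n-m-2$ rows. For $x=(x_1,x_{-1})\in\mathbb R^p$, put $u(x)=x_{-1}-\kappa x_1(t/r)v$. Then
$$
\|x\|_X^2\ge gx_1^2+\|Gu(x)\|_2^2/n,\qquad\|x\|_2\le2|x_1|+\|u(x)\|_2.\tag{7.12}
$$

**Lemma 4.** *For each $v$, with probability at least $1-1/p$,*
$$
\|Gv\|_2\le2\sqrt{ng},\qquad\|Gu\|_2\ge\tfrac12\sqrt{ng}\,\|u\|_2\quad\text{whenever }\|u\|_1\le10\sqrt s\|u\|_2.\tag{7.13}
$$
*On the same event, $(X,\beta^*)\in\Theta(s,R,g/16)$ and $1/4\le\Sigma_{jj}\le1/4+5g/\delta$ for all $j$.*

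*Proof.* Write $G=\gamma G_0\Gamma^{1/2}$ with $G_0$ standard Gaussian. For $u$ as in (7.13), the vector $\bar u=\Gamma^{1/2}u$ satisfies
$$
\|\bar u\|_2\ge\sqrt\delta\|u\|_2,\qquad\|\bar u\|_1\le11\sqrt s\|u\|_2\le11\sqrt{s/\delta}\,\|\bar u\|_2.
$$
By (F3) and the choice of $m$, $\|G_0\bar u\|_2\ge\sqrt m\|\bar u\|_2/2$ for all such $\bar u$, with probability at least $1-e^{-cm}$. This is the second inequality in (7.13).

A standard Gaussian vector in $\mathbb R^m$ has norm above $2\sqrt m$ with probability at most $e^{-m/2}$. A union bound over $Gv$ and the columns of $G$ gives the first inequality in (7.13) and the bounds on $\Sigma_{jj}$. As $m\ge C_1\log(ep)$, the total failure probability is at most $1/p$.

A vector $x$ in the cone of (2.1) has $\|x\|_1\le4\sqrt s\|x\|_2$. If $|x_1|\ge\|x\|_2/4$, then (7.12) gives $\|x\|_X^2\ge g\|x\|_2^2/16$. Otherwise $\|u(x)\|_2\ge\|x\|_2/2$ and $\|u(x)\|_1\le5\sqrt s\|x\|_2$, so (7.12) and (7.13) give the same bound. ∎

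We next identify the informative part of the data. Let $W$ be the block of $Z$ that corresponds to $G$. If $\kappa=0$, let $\tilde y$ be the third block of $y$. If $\kappa=1$, let it be $-r$ times the third block of the first column of $Z$. In both cases
$$
W=G+\tau E_1,\qquad\tilde y=tGv+\sqrt V\,E_2,\tag{7.14}
$$
where $E_1$ and $E_2$ are independent standard Gaussian arrays. The remaining data are independent of $(v,G,W,\tilde y)$. This is because $\mathbf 1'v=\sqrt h$ for every $v$, and the third block of $X\beta^*$ is $(1-\kappa)tGv$.

Let $\mathcal V$ be a maximal subset of $\mathcal V_1$ whose elements differ pairwise in more than $h/2$ blocks. Then $|\mathcal V|\ge q^h/(2^hq^{h/2})$, so $\log|\mathcal V|\ge\max(10\log2,\ cn\epsilon^2)$. Distinct elements of $\mathcal V$ are at $\ell_2$ distance at least $1$ and at $\ell_1$ distance at least $\sqrt h$.

**Lemma 5.** *Let $\delta=1$ and $m=n-2$, and let $v$ be uniform on $\mathcal V$. Suppose that*
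$$
t^2\le c_1V(g+\tau^2)\epsilon^2/g^2
$$
*for a small universal constant $c_1$. Let $\tilde\beta$ be any estimator and $\Delta=\tilde\beta-\beta^*$. Then each of the events*
$$
\|\Delta\|_2\ge t/2,\qquad\|\Delta\|_1\ge t\sqrt h/2,\qquad\|\Delta\|_X^2\ge gt^2/480
$$
*occurs jointly with the event of Lemma 4 with probability at least $1/2$.*

*Proof.* Here $G$ is independent of $v$, and $g\le\gamma^2\le2g$. Put $\phi=\gamma^2/(\gamma^2+\tau^2)\le2g/(g+\tau^2)$. Given $(v,W)$, the vector $\tilde y$ has law $N(t\phi Wv,(V+t^2\phi\tau^2)I)$. Compare this with the centered Gaussian law of the same covariance. By (F4), the mutual information satisfies
$$
\mathcal I(v;W,\tilde y)\le\frac{t^2\phi^2E\|Wv\|_2^2}{2V}=\frac{ngt^2\phi}{2V}\le c_1n\epsilon^2\le\frac{\log|\mathcal V|}{10}.
$$
So no procedure identifies $v$ with probability above $1/5$. If $\|\Delta\|_2<t/2$ or $\|\Delta\|_1<t\sqrt h/2$, then decoding by minimum distance in the corresponding norm identifies $v$. This proves the first two claims. For the third we distinguish two cases.

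*Case $\tau^2\ge g$.* Condition on $v$, on the data and on any randomization of the estimator. This fixes $u=u(\Delta)$. By (7.14), the rows of $G$ are conditionally independent and Gaussian with precision matrix
$$
(\gamma^{-2}+\tau^{-2})I+t^2vv'/V\preceq(3/g)I,
$$
where we used $t^2/V\le\tau^{-2}$. The entries of $Gu$ therefore have a common conditional variance of at least $g\|u\|_2^2/3$. By (F5), $\|Gu\|_2^2\ge mg\|u\|_2^2/12$ except with probability $e^{-m/8}$. On that event, (7.12) and $m\ge n/2$ give $\|\Delta\|_X^2\ge g\|\Delta\|_2^2/120$. The claim follows because $\|\Delta\|_2\ge t/2$ with probability at least $4/5$.

*Case $\tau^2<g$.* Reveal $G$ as well. The information is then at most $ngt^2/(2V)\le c_1n\epsilon^2$, so $v$ still cannot be identified with probability above $1/5$. Suppose that (7.13) holds and $\|\Delta\|_X\le t\sqrt g/13$. By (7.12), $|\Delta_1|\le t/13$ and $\|Gu(\Delta)\|_2\le t\sqrt{ng}/13$. Hence
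$$
\|G\tilde\beta_{-1}-tGv\|_2\le\|Gu(\Delta)\|_2+|\Delta_1|\,\|Gv\|_2\le\tfrac3{13}t\sqrt{ng}<\tfrac14t\sqrt{ng}.
$$
By (7.13), the points $tG\tilde v$ with $\tilde v\in\mathcal V$ are at least $t\sqrt{ng}/2$ apart. So the one nearest to $G\tilde\beta_{-1}$ identifies $v$. The supposed event thus has probability at most $1/5$, which proves the claim. ∎

*Proof of Theorem 3.* Take $t^2=\min\{r^2,\ c_1V(g+\tau^2)\epsilon^2/g^2\}$. By averaging, for each event in Lemma 5 there is a realization of $(v,G)$ that satisfies Lemma 4 and under which that event has probability at least $1/2$. The resulting pair lies in $\Theta(s,R,\Omega)$ if $g\ge16\Omega$. It has $1/4\le\Sigma_{jj}\le1$ if $g\le1/8$.

For the $\ell_1$ and $\ell_2$ bounds, take $g=16\Omega$, or a sufficiently small $g$ if $\Omega=0$. Then $t\ge c\psi_2$.

For prediction, note that
$$
gt^2\ge c\min\{gR^2,\ (1+\tau^2/g)\nu^2\epsilon^2\}.
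$$
Let $g_0=\max\{16\Omega,\ \tau\nu\epsilon/R,\ \nu^2\epsilon^2/R^2\}$. Then $g_0R^2\ge\psi_X/2$. We also have $(1+\tau^2/g_0)\nu^2\epsilon^2\ge\psi_X/16$. This is immediate if $g_0$ equals one of its first two terms, and otherwise $\psi_X\le2\nu^2\epsilon^2$. So $g=g_0$ gives the bound $c\psi_X$. If $\Omega\le1/128$, the choice $g=\min(g_0,1/8)$ gives $c\min(\psi_X,R^2)$ with a normalized design. ∎

### 7.4. Proof of Corollary 1

In (a), $1+\tau$ is at most a constant multiple of $\tau$ or of $\sqrt\Omega$, and the claim follows by comparing Theorem 1(b) with (1.2).

For the upper bound in (b), Theorem 1(a) shows that it suffices to check $\tau^2\mu_0B\le\nu$. This follows from the assumptions directly when $\tau\le1$. When $\tau>1$, it follows from $\tau^2R\mu_0B\le\lambda B\le R^2$ and $R\le\nu$.

For the lower bound, apply Lemma 5 with $g=1/8$, $h=\lceil B/\lambda\rceil$ and $t=c\lambda\sqrt h$. Since $\lambda\le B$, we have $h\le2B/\lambda$. Thus $s\mu_0^2\le3\mu_0B/\nu$ is small, which gives the required sample size. It also gives $s\le n\le\sqrt p$, so $q$ is large and $\epsilon^2\ge h\mu_0^2/2$. For small $c$, the condition of Lemma 5 therefore holds, $t\le R/2$, and $\|\beta^*\|_1=R/2+c\lambda h\le B$. Finally, $gt^2\ge c\lambda B$. ∎

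### 7.5. Proof of Theorem 4

Use (7.11) with
$$
g=16\Omega,\qquad\delta=C\max(\Omega,\epsilon^2)\le1,\qquad m=\lceil C_1s\log(ep/s)/\delta\rceil.
$$
For large $C$ we have $m\le n-2$ and $g\le\delta/8$. Let $\Pi_i$ draw $v$ uniformly from $\mathcal V_i$. Part (a) follows from Lemma 4.

Given $v$, the rows of $(W,\tilde y)$ in (7.14) are independent centered Gaussian vectors. Divide $W$ by $(\gamma^2+\tau^2)^{1/2}$ and $\tilde y$ by $(V+\gamma^2\delta t^2)^{1/2}$. The covariance of a row becomes $I+M_v$, where
$$
M_v=\begin{pmatrix}-a\,vv'&b\,v\\ b\,v'&0\end{pmatrix},\qquad0\le a\le1,\qquad b^2\le\gamma^2\delta^2t^2/V,
$$
and $a,b$ do not depend on $v$. Under $Q$, let these rows be standard Gaussian, and let the remaining data be independent of them with their original law. Averaging $f$ over the remaining data increases neither its degree nor its variance under $Q$. So we may assume that $f$ depends only on $(W,\tilde y)$.

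Let $H_\iota$ be the orthonormal Hermite polynomials for $Q$, and let $E_M$ denote expectation for $m$ independent $N(0,I+M)$ rows. The Hermite generating function shows that $E_MH_\iota$ vanishes when $|\iota|$ is odd, and is a homogeneous polynomial of degree $|\iota|/2$ in $M$ otherwise. For small $M$ and $\tilde M$, a Gaussian integral shows that the two likelihood ratios have inner product $\det(I-M\tilde M)^{-m/2}$ in $L^2(Q)$. Parseval's identity and comparison of homogeneous parts now give, for all $M$ and $\tilde M$,
$$
\sum_{|\iota|=2d}E_MH_\iota\,E_{\tilde M}H_\iota=\text{the coefficient of }z^d\text{ in }\det(I-zM\tilde M)^{-m/2}.\tag{7.15}
$$

Let $v,\tilde v$ be independent and uniform on $\mathcal V_i$, and put $x=v'\tilde v\ge0$. The nonzero eigenvalues of $M_vM_{\tilde v}$ are the squares of the nonzero eigenvalues of
$$
\begin{pmatrix}-ax&b\\ bx&0\end{pmatrix}.
$$
This matrix has nonpositive determinant, so its eigenvalues $\lambda_1,\lambda_2$ are real, and $\lambda_1^2+\lambda_2^2=a^2x^2+2b^2x$.

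Expanding logarithms shows that the power series of $\{(1-z\lambda_1^2)(1-z\lambda_2^2)\}^{-m/2}$ is dominated coefficientwise by that of $\{1-z(x^2+2b^2x)\}^{-m/2}$. Hence, for $2d\le d_*\le m$, the quantity in (7.15) is at most $(mx^2+2mb^2x)^d/d!$. Moreover, for $u\ge0$,
$$
\sum_{d\le d_*}\frac{u^d}{d!}\le\sum_{d\ge0}\frac{(d_*u)^d}{(d!)^2}\le e^{2\sqrt{d_*u}}.
$$
Together these bounds give
$$
\sum_{|\iota|\le d_*}(E_{P_i}H_\iota)^2\le E\exp\big\{\big(2mb^2+2\sqrt{d_*m}\big)x\big\}.\tag{7.16}
$$

We have $mb^2\le ng\delta t^2/V$. If the constants in $t$ and $d_*$ are small enough, it follows that $2mb^2+2\sqrt{d_*m}\le\frac h4\log q$. The variable $hx$ is binomial with parameters $h$ and $1/q$, and $p\ge Cs^3$ implies $h\le\sqrt q$. So (7.16) is at most $(1+q^{-3/4})^h\le\exp(q^{-1/4})$.

Removing the term $\iota=0$ and applying the Cauchy–Schwarz inequality gives $|E_{P_i}f-E_Qf|^2\le2q^{-1/4}\operatorname{Var}_Qf$. Since $q\ge cp^{2/3}$, part (b) follows. ∎

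### 7.6. Proofs of Theorem 5 and Lemma 1

*Proof of Theorem 5.* Let $R_0$ be a grid point in $[\|\beta^*\|_2,2\|\beta^*\|_2]$, and work on the events used for Theorem 1 with $R=R_0$. For any $\beta$, put $\Delta=\beta-\beta^*$. Since $y-Z\beta=w-X\Delta-A\beta$,
$$
L(\beta)=L_0+\|\Delta\|_X^2-\tfrac2nw'Z\beta+\tfrac2n\langle X\Delta,A\beta\rangle+\beta'\big(\tfrac1nA'A-\widehat\Sigma_A\big)\beta,
$$
where $L_0$ does not depend on $\beta$. Bound the last three terms by (7.6), by (7.7) with $\theta=1$, and by (7.8) and (7.2). For large $C_0$ we obtain, simultaneously for all $\beta$,
$$
\big|L(\beta)-L_0-\|\beta-\beta^*\|_X^2\big|\le\tfrac12\|\beta-\beta^*\|_X^2+C_0\operatorname{pen}(\beta).
$$
The definition of $\hat R$ now gives
$$
\tfrac12\|\hat\beta_{\hat R}-\beta^*\|_X^2\le\tfrac32\|\hat\beta_{R_0}-\beta^*\|_X^2+2C_0\operatorname{pen}(\hat\beta_{R_0}).
$$
The first term on the right is at most $C\operatorname{pen}(\beta^*)$ by Theorem 1(a). So is the second, because $\|\hat\beta_{R_0}\|_1\le\|\beta^*\|_1$ and $\|\hat\beta_{R_0}\|_2\le2\|\beta^*\|_2$. ∎

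*Proof of Lemma 1.* The matrix $A=Z-X$ has entries $x_{ij}(m_{ij}-\mu_{M,j})/\mu_{M,j}$. Its rows are therefore independent and sub-Gaussian with parameter $\tau_0^2$. A direct calculation gives
$$
E(Z'Z/n)\odot H=\Sigma\odot\Sigma_M\oslash(\mu_M\mu_M')=\Sigma_A.
$$
Thus $D=\{Z'Z/n-E(Z'Z/n)\}\odot H$. By (F1) and a union bound over the entries, the first factor has all entries at most $C(\tau_0+\tau_0^2)\mu$ in absolute value, with probability at least $1-\alpha$. Each row of $H$ has Euclidean norm at most $\|\Sigma_M\|_{\rm op}/M_{\min}\le\tau_M^2/M_{\min}$. Multiplying the two bounds proves the lemma. ∎

## Appendix: Standard probabilistic facts

**(F1)** [21, Chapter 2]. Let $(U_i,V_i)$, $i\le n$, be independent pairs whose components are sub-Gaussian with parameters $a^2$ and $b^2$. For a unit vector $u$ and $x>0$, each of the bounds
$$
\Big|\sum_iu_iU_i\Big|\le a\sqrt{2x},\qquad\Big|\frac1n\sum_i(U_iV_i-EU_iV_i)\Big|\le Cab\Big(\sqrt{\frac xn}+\frac xn\Big)
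$$
holds with probability at least $1-2e^{-x}$. For $d\ge1$, the $L^d$ norms of the left sides are at most $C$ times the right sides at $x=d$.

**(F2)** [21, Sections 4.2 and 4.4]. The unit sphere of an $\ell$-dimensional space has a $1/4$-net with at most $9^\ell$ points. The supremum over unit vectors of the absolute value of a linear, bilinear or symmetric quadratic form is at most twice its maximum over such nets.

**(F3)** [8]. Let $G_0$ be a standard Gaussian matrix with $m$ rows, and let $T$ be a set of unit vectors with Gaussian width $\mathrm w(T)$. With probability at least $1-e^{-x^2/2}$,
$$
\inf_{u\in T}\|G_0u\|_2\ge\sqrt{m-1}-\mathrm w(T)-x.
$$
The set $\{u\in\mathbb R^p:\|u\|_2\le1,\ \|u\|_1\le\sqrt s\}$ has width at most $C\sqrt{s\log(ep/s)}$ [21, Section 10.3].

**(F4)** (Fano's inequality [6].) If $v$ is uniform on a finite set $\mathcal V$, any guess based on $Y$ is correct with probability at most $\{\mathcal I(v;Y)+\log2\}/\log|\mathcal V|$. Moreover, $\mathcal I(v;Y)\le E\,\mathrm{KL}(P_{Y|v}\,\|\,Q)$ for every law $Q$.

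**(F5)** If $Y\sim N(y_0,a^2I_m)$ with $a>0$, then Anderson's inequality [1] and the Chernoff bound give
$$
P(\|Y\|_2^2\le a^2m/4)\le P(\chi^2_m\le m/4)\le e^{-m/8}.
$$
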